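# Action Codes Beyond Prefix Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** An action code $R$ spells out abstract actions as sequences of concrete actions. Its *contraction* operator $\alpha_R$ maps a concrete transition system to the abstract system observed through the code. Vaandrager and Wißmann gave two Galois connections for $\alpha_R$ and the simulation preorder, assuming that $R$ is a prefix-free map. We determine the exact range of both connections and the size of the models they produce.

If $R$ is any relation between abstract actions and non-empty words, then $\alpha_R$ has a right adjoint $\gamma_R$. It has a left adjoint iff $R$ is total and either functional or periodic. For functional codes we also settle the existence of both adjoints across the linear time–branching time spectrum.

For every finite total map $R$, we find the worst-case size of the smallest representation of $\gamma_R(N)$ for $n$-state models $N$. Periodic codes aside, it is linear exactly for prefix codes, polynomial exactly for uniquely decodable codes, and exponential otherwise. If $N$ is deterministic and is itself a contraction, as in model learning, the size is always $\Theta(n^e)$, where $e$ is a fractional covering number of the code. Every rational $e\ge1$ occurs.

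**Keywords.** LTS, Action Codes, Galois Connection, Simulation, State Complexity, Model Learning

## 1 Introduction

A reactive system is often described by several labeled transition systems (LTSs), one for each level of abstraction. A single action at one level may then stand for a sequence of actions at the level below [10]. In model-based testing and model learning, an adaptor translates between the levels. The tester or learner sees only abstract behavior, but wants to draw conclusions about the concrete system.

Vaandrager and Wißmann [14] model this translation by an *action code*, a prefix-free partial map $R$ from abstract actions to non-empty concrete words. They define contraction $\alpha_R$, refinement $\varrho_R$ and concretization $\gamma_R$, and prove for the simulation preorder that
$$\varrho_R(N)\sqsubseteq M\iff N\sqsubseteq\alpha_R(M),\qquad\qquad \alpha_R(M)\sqsubseteq N\iff M\sqsubseteq\gamma_R(N).$$
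The first equivalence requires that $M$ is deterministic and that $R$ is defined on all actions of $N$.

Many natural translations are not prefix-free maps. An adaptor may offer a macro that enters a whole PIN alongside the individual keys, or accept several concrete messages for one abstract event. The construction of [14] then breaks down. Suppose that $b$ is encoded by $0$ and $c$ by $01$, and that $N$ performs a single $b$. The concretization rules of [14] read $0$ as $b$ and then treat $1$ as a symbol outside the code. They thus allow the trace $01$, although it encodes the forbidden action $c$. A correct concretization has to follow all readings of a word at once, and this may be expensive.

This article addresses two questions: (1) For which codes, and for which preorders, does contraction have adjoints? (2) How many states do these adjoints need?

For the first question, we allow each abstract action an arbitrary set of non-empty code words. We construct a right adjoint for every such code (Theorem 5.3) and characterize the codes that have a left adjoint (Theorem 4.3). For codes with at most one word per action, we also answer the question of [14] about other preorders of the linear time–branching time spectrum (Theorem 6.2).

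Our main result, Theorem 7.5, answers the second question for every finite code with exactly one word per action. It gives matching upper and lower bounds in four situations: the abstract model may be deterministic or not, and it may be an arbitrary specification (as in testing) or the contraction of some system (as in learning). Apart from a degenerate case, prefix-freeness is exactly the condition for concretization to have linear size. Without unique decodability, a specification may require exponentially many states. A learned deterministic model never does, and its exponent need not be an integer: for one code over three letters the worst case is $\Theta(n^{3/2})$.

Section 2 fixes notation and Section 3 introduces general codes. Sections 4 and 5 treat the left and right adjoints, Section 6 other preorders, and Section 7 state complexity. Related work and open problems are discussed in Section 8. The proofs are in Appendix A.

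## 2 Preliminaries

We write $u\le w$ if $u$ is a prefix of the finite or infinite word $w$, and $u<w$ if it is a proper prefix. Two words are *incomparable* if neither is a prefix of the other. For a language $L$, we write $\mathrm{Pref}(L)$ for its set of prefixes and $x^{-1}L=\{z\mid xz\in L\}$ for its *residual* by $x$. For non-empty words $u,v$, each of the equations $uv=vu$ and $u^\omega=v^\omega$ holds iff $u$ and $v$ have the same primitive root [13, Section 1.3].

**Definition 2.1.** An *LTS* $M\in\mathsf{LTS}(A)$ consists of a set $Q^M$ of states, an initial state $q_0^M$, and transitions $q\xrightarrow{a}q'$ with $a\in A$. We extend the arrow notation to words.

- The *traces* of a state are the labels of its finite runs, and $\mathit{trace}(M)$ is the set of traces of $q_0^M$.
- A *leaf* is a state without outgoing transitions. $M$ is *deterministic* if each state has at most one successor per action.
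- A *simulation* from $M$ to $N$ is a relation $\sigma$ that relates the initial states, such that $p\mathrel\sigma q$ and $p\xrightarrow{a}p'$ imply $q\xrightarrow{a}q'$ and $p'\mathrel\sigma q'$ for some $q'$.

We write $M\sqsubseteq N$ if there is a simulation from $M$ to $N$, and $M\approx N$ if there is one in each direction. Trace inclusion is written $\sqsubseteq_T$. It follows from $M\sqsubseteq N$, and is equivalent to it when $N$ is deterministic (see [14, Section 2]).

The LTS $[w]$ is a single path labeled $w$, and $\det(M)$ is the deterministic LTS obtained from $M$ by the subset construction. The *size* $\|M\|$ is the least number of states of any LTS $G\approx M$.

**Lemma 2.2.** If $M$ is deterministic, then $\|M\|$ is the number of non-empty residuals of $\mathit{trace}(M)$, and this size is attained by a deterministic LTS.

We use Shearer's product theorem in the following form.

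**Lemma 2.3** ([5]). Let $Z_1,\dots,Z_r\subseteq Z$ have positive rational weights $c_1,\dots,c_r$, such that each $z\in Z$ lies in sets of total weight at least $1$. Let $\mathcal F$ be a family of subsets of $Z$. If for each $i$ there are at most $m$ sets $F\cap Z_i$ with $F\in\mathcal F$, then $|\mathcal F|\le m^{c_1+\dots+c_r}$.

## 3 General Action Codes

Throughout, $A$ is the concrete alphabet and $B$ the abstract one. They may be infinite until Section 7.

**Definition 3.1** (Code). A *code* $R$ assigns to each $b\in B$ a set $R(b)\subseteq A^+$ of *code words*. We put $R(b_1\cdots b_m)=R(b_1)\cdots R(b_m)$, and extend $R$ to languages by taking unions. The code is

- *total* if no $R(b)$ is empty;
- *functional* if each $R(b)$ has at most one element;
- *morphic* if it is total and functional;
- *periodic* if all code words are powers of a single word.

We identify a morphic code with a monoid morphism $R\colon B^*\to A^*$, and call it *uniquely decodable* if this morphism is injective. (Coding theory [2] reserves the word "code" for this case.) The action codes of [14] are the functional codes that are *prefix-free*, meaning that $R(b)\le R(c)$ implies $b=c$.

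**Definition 3.2** (Contraction). For $M\in\mathsf{LTS}(A)$, the LTS $\alpha_R(M)\in\mathsf{LTS}(B)$ has the same states and initial state as $M$. It has a transition $p\xrightarrow{b}p'$ iff $p\xrightarrow{w}p'$ in $M$ for some $w\in R(b)$.

Thus $u$ is a trace of $\alpha_R(M)$ iff $R(u)$ contains a trace of $M$. We usually drop the index $R$. For a preorder $\preceq$, an operator $F$ is a *left adjoint* of $\alpha$, and $G$ is a *right adjoint*, if for all $M$ and $N$, respectively,
$$F(N)\preceq M\iff N\preceq\alpha(M),\qquad\qquad\alpha(M)\preceq N\iff M\preceq G(N).$$
Adjoints are monotone and unique up to the equivalence induced by $\preceq$. Lower bounds on their size therefore apply to every possible construction.

Non-periodic codes leave room to separate words.

**Lemma 3.3.** Let $R$ be morphic and not periodic.

1. There are $s,t\in B^+$ such that $R(s)$ and $R(t)$ are different and equally long.
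2. For all $x_1,\dots,x_r\in A^*$ there are $v_1,\dots,v_r\in B^*$ such that the words $x_iR(v_i)$ are pairwise incomparable.

## 4 Refinements

The left adjoint replaces each abstract transition by a path. Up to the sharing of common suffixes, this is the classical operator that [14, Section 4] mentions in a remark on nondeterministic systems.

**Definition 4.1** (Refinement). Let $R$ be morphic and $N\in\mathsf{LTS}(B)$. The states of $\lambda(N)$ are the pairs $(v,q)$, where $q\in Q^N$ and $v$ is empty or a proper suffix of a code word. The initial state is $(\varepsilon,q_0^N)$. The transitions are given by
$$\frac{q\xrightarrow{b}q'\qquad R(b)=av}{(\varepsilon,q)\xrightarrow{a}(v,q')}\qquad\qquad\frac{}{(av,q)\xrightarrow{a}(v,q)}$$
The *deterministic refinement* is $\varrho(N)=\det(\lambda(N))$.

In state $(v,q)$, the system first performs $v$ and then continues as $q$. The runs from $(\varepsilon,q)$ to $(\varepsilon,q')$ spell exactly the words $R(u)$ with $q\xrightarrow{u}q'$, and so
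$$\mathit{trace}(\lambda(N))=\mathit{trace}(\varrho(N))=\mathrm{Pref}(R(\mathit{trace}(N))).\tag{1}$$
For prefix-free $R$ and deterministic $N$, our $\varrho(N)$ therefore agrees with the refinement of [14] up to $\approx$.

**Theorem 4.2** (Galois connection). If $R$ is morphic, then for all $M$ and $N$,
$$\lambda(N)\sqsubseteq M\iff N\sqsubseteq\alpha(M),\qquad\qquad\varrho(N)\sqsubseteq_TM\iff N\sqsubseteq_T\alpha(M).$$

If $M$ is deterministic, then so is $\alpha(M)$, and the second equivalence also holds for $\sqsubseteq$.

It is observed in [14] that there is no left adjoint if two different letters encode the same action. The exact boundary is as follows.

**Theorem 4.3** (Existence of left adjoints). For each of $\sqsubseteq$ and $\sqsubseteq_T$, contraction has a left adjoint iff $R$ is total and either functional or periodic.

For instance, the code $R(b)=\{0,00\}$ has a left adjoint. It loses it when we add an action $c$ with $R(c)=\{1\}$.

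## 5 Concretizations

To follow all readings of a concrete word, concretization keeps a set of *obligations*. An obligation $(q,w)$ records that some reading led to the abstract state $q$, and that $w$ has been seen since. Let $P$ consist of $\varepsilon$ and the proper prefixes of code words.

**Definition 5.1** (Concretization). Let $R$ be any code and $N\in\mathsf{LTS}(B)$. The states of $\gamma(N)$ are the sets $U\subseteq Q^N\times P$, and the initial state is $\{(q_0^N,\varepsilon)\}$. For $a\in A$, put
$$D(U,a)=\{(q,w,b)\mid(q,w)\in U,\ wa\in R(b)\}.$$
Each map $f\colon D(U,a)\to Q^N$ that satisfies $q\xrightarrow{b}f(q,w,b)$ for all its arguments gives a transition
$$U\xrightarrow{a}\{(q,wa)\mid(q,w)\in U,\ wa\in P\}\ \cup\ \{(q',\varepsilon)\mid q'\in\mathrm{im}(f)\}.$$

The empty set is a chaos state that allows every action. For a prefix-free code, all other reachable states are singletons, and we recover the operator $\gamma_{R,\Delta}$ of [14].

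**Example 5.2.** Take $R(b)=0$, $R(c)=01$ and $N=(q_0\xrightarrow{b}q_1)$, as in the introduction. The initial state of $\gamma(N)$ has a $1$-transition to $\emptyset$ and a $0$-transition to $\{(q_0,0),(q_1,\varepsilon)\}$. The latter state is a leaf: its first obligation forbids $1$, and its second forbids $0$.

**Theorem 5.3** (Galois connection). For every code $R$ and all $M$ and $N$,
$$\alpha(M)\sqsubseteq N\iff M\sqsubseteq\gamma(N),\qquad\qquad\alpha(M)\sqsubseteq_TN\iff M\sqsubseteq_T\gamma(\det(N)).$$
If $N$ is deterministic, then so is $\gamma(N)$, and
$$\mathit{trace}(\gamma(N))=A^*\setminus R\big(B^*\setminus\mathit{trace}(N)\big)A^*.\tag{2}$$

**Remark 5.4.** Empty code words cannot be allowed. If $\varepsilon\in R(b)$, then no $M$ satisfies $\alpha(M)\sqsubseteq[\varepsilon]$, so there is no right adjoint.

We call $N$ *realizable* if $N\approx\alpha(M)$ for some $M$. For morphic $R$ and deterministic $N$, this means that $\mathit{trace}(N)=R^{-1}(L)$ for some prefix-closed $L$. A correctly learned model is realizable, and the adjoints describe all systems that could have produced it.

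**Corollary 5.5.** Let $R$ be morphic.

1. $\alpha(M)\approx N$ iff $\lambda(N)\sqsubseteq M\sqsubseteq\gamma(N)$.
2. For deterministic $N$, $\mathit{trace}(\alpha(M))=\mathit{trace}(N)$ iff $\varrho(N)\sqsubseteq_TM\sqsubseteq_T\gamma(N)$.

If $N$ is realizable, these intervals are non-empty and hence contain their endpoints.

## 6 Other Preorders

We now turn to the other preorders of van Glabbeek's spectrum [9].

**Definition 6.1.** *Completed trace inclusion* requires inclusion of the traces and of the traces that lead to a leaf. A *completed simulation* is a simulation that relates leaves only to leaves. A preorder is *ready-preserving* if it relates only systems whose initial states enable the same actions, and is invariant under isomorphism of reachable parts and under bijective renaming of actions.

The failures, readiness, failure trace, ready trace, possible futures, possible worlds, ready simulation and 2-nested simulation preorders are ready-preserving, and so is bisimilarity. A code is a *renaming* if it is a bijection from $B$ to the one-letter words.

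**Theorem 6.2** (Spectrum). For a functional code $R$, contraction has an adjoint exactly under the following conditions.

| Preorder | Left adjoint | Right adjoint |
|---|---|---|
| trace, simulation | $R$ is total | always |
| completed trace, completed simulation | $R$ is total and every letter is a code word | $R$ is a renaming |
| any ready-preserving preorder | $R$ is a renaming | $R$ is a renaming |

A total prefix-free code in which every letter is a code word is a renaming. For all other action codes of [14], trace inclusion and simulation are thus the only preorders in the table for which contraction has an adjoint.

## 7 State Complexity

**Assumption 7.1.** In this section, $A$ and $B$ are finite and non-empty, and $R$ is morphic. We put $S=R(B^*)$ and let $\ell$ be the maximal length of a code word. Constants in asymptotic bounds depend only on $R$.

The size of the adjoints depends on how many readings of a word can coexist. There are several ways to count them.

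**Definition 7.2.**

- A *parse* of $x\in A^*$ is a pair $(u,w)\in B^*\times P$ with $x=R(u)w$. We write $k(R)$ for the supremum of the number of parses of a finite word.
- A *decoding* of a finite or infinite word is a preimage under $R$. We write $d(R)$ for the supremum of the number of decodings of an infinite word. Both suprema are taken in $\mathbb N\cup\{\infty\}$.
- The *base* $R_0$ of $R$ keeps one action for each code word that is not a product of two or more code words, and discards all other actions.

The base generates the same monoid $S$, and $R_0(u)=R_0(b)$ implies $u=b$.

For a realizable deterministic model, all decodings of one word lead to states with the same behavior, so a finer count is needed. Write $x\equiv x'$ if $vxw\in S\Leftrightarrow vx'w\in S$ for all words $v,w$. Since $S$ is regular, this congruence has a finite number $\mu$ of classes.

**Definition 7.3** (Covering number). A *lasso* is a pair $(p,y)\in A^*\times A^+$ with $py\equiv p$. For a given lasso:

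- an *exit* is a word $z$ with $yz\equiv z$ and $pz\in S$ that is not a prefix of $y^\omega$;
- a *cut* is a word $x\in S$ with $p\le x<py^\omega$;
- the cut $x$ *covers* the exit $z$ if $py^jz\in xS$ for all large $j$.

Assign non-negative weights to the cuts so that each exit is covered by cuts of total weight at least $1$. Let $e(p,y)$ be the least possible sum of all weights. We write $e(R)$ for the maximum of $e(p,y)$ over all lassos.

Intuitively, a cut is a moment at which the abstract model is in one of its states. That state determines the concrete behavior on the exits that the cut covers. The next proposition shows in particular that $e(R)$ is well defined.

**Proposition 7.4** (Exponents). Let $R$ be non-periodic.

1. $e(R)$ is a rational number with $1\le e(R)\le\ell$.
2. If $R$ is uniquely decodable, then $e(R)=d(R)\le k(R)\le\ell$. Otherwise $d(R)=k(R)=\infty$.
3. $k(R)=1$ iff $R$ is prefix-free.
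4. For integers $g\ge f\ge1$, we have $e(R)=g/f$ if the code words over $A=\{0,1,2\}$ are
$$0^g,\qquad0^i\,1\,0^j\ \ (0\le i,j<g),\qquad0^i\,2\ \ (0\le i<f).$$

We can now state the main result. In it, $\Theta(n^\infty)$ stands for $2^{\Theta(n)}$.

**Theorem 7.5** (State complexity). Let $R$ be non-periodic. The maximum of $\|\gamma_R(N)\|$ over all $N$ with at most $n$ states has the following order.

| | $N$ arbitrary | $N$ realizable |
|---|---|---|
| $N$ possibly nondeterministic | $\Theta(n^{k(R)})$ | $\Theta(n^{k(R_0)})$ |
| $N$ deterministic | $\Theta(n^{d(R)})$ | $\Theta(n^{e(R)})$ |

The second row also gives the maximum of $\|\varrho_R(N)\|$. For periodic $R$, all these maxima are $\Theta(n)$.

Together with Proposition 7.4, this characterizes two classical properties of codes.

**Corollary 7.6.** For a non-periodic code, concretization has linear size on all models iff the code is prefix-free. It has polynomial size on all models iff the code is uniquely decodable.

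**Example 7.7.** With code words $0,01$ we have $k=2$ and $d=1$, so concretization is quadratic in general and linear on deterministic models. With code words $0,01,11$, the word $01^\omega$ has two decodings, and all four entries are quadratic. With code words $0,1,01$, the left column is exponential and the right column is linear. The code of Proposition 7.4(4) with $g=3$ and $f=2$ gives $\Theta(n^{3/2})$ for realizable deterministic models.

**Remark 7.8.** The exponent $e(R)$ is computable from $R$ (details in the appendix).

## 8 Discussion and Future Work

Contraction keeps its right adjoint for arbitrary codes, and its left adjoint for all morphic ones. What prefix-freeness provides is a right adjoint of linear size. Without it, the cost depends on whether the abstract model was written as a specification or observed on a system.

Our starting point is [14], from which we take the three operators and the use of a chaos state. That paper also has a variant of concretization for systems that satisfy a completeness condition, tailored to Mealy machines. We have generalized only the unconditional version.

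Definition 5.1 uses the tableau idea behind the maximal models of Grumberg and Long [11] and of Gurov, Huisman and Sprenger [12]. For finite $R$ and $N$, the condition $\alpha(M)\sqsubseteq N$ can be expressed with box modalities and greatest fixed points, so their methods offer another route to the existence of a finite right adjoint. They do not determine its size for a given code. General contraction is known in the theory of infinite graphs as inverse substitution [4], and in database theory as a view defined by path queries. Francis, Segoufin and Sirangelo [6] show that a realizable view has a preimage of quadratic size, but this preimage need be neither deterministic nor greatest. The state complexity of images under prefix codes is studied in [8].

Several standard techniques enter the proof of Theorem 7.5. The lower bound $n^{k(R)}$ adapts the fooling set method [3] to simulation. Matching Shearer's inequality with a construction from the dual linear program follows Friedgut and Kahn [7] and Atserias, Grohe and Marx [1]. We are not aware of an earlier use of fractional covers to measure the size of coded automata.

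Two questions remain open for non-functional codes. For finite such codes, Definition 5.1 gives at most $2^{n|P|}$ states, but we have not determined the order of growth for each code. We have also not extended the last two rows of Theorem 6.2 to them.

## A Omitted Proofs and Additional Details

### Proof of Lemma 2.2

Let $L=\mathit{trace}(M)$. The non-empty residuals of $L$, with transitions $K\xrightarrow{a}a^{-1}K$, form a deterministic LTS with trace set $L$. It is therefore equivalent to $M$.

Conversely, let $G\approx M$ and $x\in L$. A simulation from $M$ to $G$ yields a state of $G$ that is reached by $x$ and has all traces in $x^{-1}L$. It has no others, since $\mathit{trace}(G)=L$. So different residuals need different states. ∎

### Details for Lemma 2.3

The product theorem of [5] says that $|\mathcal F|^j\le\prod_i|\{F\cap Z_i\mid F\in\mathcal F\}|$ if $Z$ is finite and each element lies in at least $j$ of the sets $Z_i$. For rational weights, clear denominators by repeating sets. For infinite $Z$, apply the result to each finite subfamily of $\mathcal F$, restricted to a finite set that separates its members. ∎

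### Proof of Lemma 3.3

Some code words $R(b)$ and $R(c)$ have different primitive roots, and so do not commute. Take $s=bc$ and $t=cb$. Each set $x_i\{R(s),R(t)\}^\omega$ is infinite, so we can pick pairwise different infinite words from these sets. Long enough prefixes of them, ending at block boundaries, are pairwise incomparable. ∎

### Proof of Theorem 4.2

Let $\sigma$ be a simulation from $\lambda(N)$ to $M$. Each transition $q\xrightarrow{b}q'$ gives a run $(\varepsilon,q)\xrightarrow{R(b)}(\varepsilon,q')$. Hence $\{(q,p)\mid(\varepsilon,q)\mathrel\sigma p\}$ is a simulation from $N$ to $\alpha(M)$.

Conversely, let $\sigma$ be a simulation from $N$ to $\alpha(M)$. Relate $(v,q)$ to $p$ if $p\xrightarrow{v}p'$ and $q\mathrel\sigma p'$ for some $p'$. The initial states are related. If $v\ne\varepsilon$, the only transition of $(v,q)$ is matched by the first step of that run. If $v=\varepsilon$, a transition comes from some $q\xrightarrow{b}q'$. Then $\sigma$ provides a run $p\xrightarrow{R(b)}p''$ with $q'\mathrel\sigma p''$, and its first step is a match.

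By (1), both sides of the second equivalence say that $R(\mathit{trace}(N))\subseteq\mathit{trace}(M)$. ∎

### Proof of Theorem 4.3

**Necessity.** Let $F$ be a left adjoint for either preorder $\preceq$. For $u\in B^*$, we have $F([u])\preceq M$ iff $R(u)$ contains a trace of $M$. Taking $M=F([u])$ gives a word $R'(u)\in R(u)$ that is a trace of $F([u])$. In particular, $R$ is total. Taking $M=[x]$ for $x\in R(u)$ gives $R'(u)\le x$. So $R'(u)$ is the unique shortest word of $R(u)$, and it follows that $R'(uv)=R'(u)R'(v)$.

Suppose that $R$ is not functional. Consider any $b$ and $z\ne\varepsilon$ with $R'(b)z\in R(b)$. For all $c\in B$ and all $j$,
$$R'(b)R'(c)^j=R'(bc^j)\le R'(b)\,z\,R'(c)^j.$$
Hence $R'(c)^\omega=zR'(c)^\omega$, and so $R'(c)^\omega=z^\omega$. Thus all words $R'(c)$ and all such words $z$ have the same primitive root, and $R$ is periodic.

**Sufficiency.** Morphic codes are covered by Theorem 4.2. Let $R$ be total with all code words in $z^+$, and let $R'(b)$ be the shortest word in $R(b)$. It suffices to show $\alpha_R(M)\approx\alpha_{R'}(M)$, since $R'$ is morphic.

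The identity is a simulation from $\alpha_{R'}(M)$ to $\alpha_R(M)$. For the other direction, relate $p'$ to $p$ if $p\xrightarrow{z^i}p'$ for some $i\ge0$. Suppose $p'\xrightarrow{z^j}p''$ with $z^j\in R(b)$. The run $p\xrightarrow{z^{i+j}}p''$ reaches some state $\bar p$ after its prefix $R'(b)$, and $p''$ is related to $\bar p$. ∎

### Proof of Theorem 5.3

**($\Rightarrow$)** Let $\sigma$ be a simulation from $\alpha(M)$ to $N$. Relate $p\in Q^M$ to $U$ if for every $(q,w)\in U$ there is a state $\bar p$ with $\bar p\mathrel\sigma q$ and $\bar p\xrightarrow{w}p$. The initial states are related.

Suppose that $p$ is related to $U$ and $p\xrightarrow{a}p'$. For $(q,w,b)\in D(U,a)$, the witness $\bar p$ of $(q,w)$ satisfies $\bar p\xrightarrow{wa}p'$. So $\bar p\xrightarrow{b}p'$ in $\alpha(M)$, and we can choose a $b$-successor $f(q,w,b)$ of $q$ with $p'\mathrel\sigma f(q,w,b)$. Let $U\xrightarrow{a}U'$ be the transition given by $f$. The obligations $(q,wa)\in U'$ keep their witnesses, and the new obligations have the witness $p'$. Thus $p'$ is related to $U'$.

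**($\Leftarrow$)** Let $\sigma$ be a simulation from $M$ to $\gamma(N)$. Relate $p$ to $q$ if $p\mathrel\sigma U$ for some $U$ containing $(q,\varepsilon)$. The initial states are related.

Suppose that $p$ is related to $q$ via $U$, and $p\xrightarrow{wa}p'$ with $wa\in R(b)$. Then $\sigma$ gives a run $U\xrightarrow{w}U'\xrightarrow{a}U''$ with $p'\mathrel\sigma U''$. All prefixes of $w$ lie in $P$, so $(q,w)\in U'$ and $(q,w,b)\in D(U',a)$. Hence $(q',\varepsilon)\in U''$ for some $b$-successor $q'$ of $q$, and $p'$ is related to $q'$.

If $N$ is deterministic, there is at most one choice of $f$, so $\gamma(N)$ is deterministic. The equivalence for $\sqsubseteq_T$ follows, because $\sqsubseteq$ and $\sqsubseteq_T$ agree when the right-hand side is deterministic. Finally, for deterministic $N$, a word $x$ is a trace of $\gamma(N)$ iff $\alpha([x])\sqsubseteq_TN$. This is (2). ∎

Corollary 5.5 is the conjunction of Theorems 4.2 and 5.3.

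### Proof of Theorem 6.2

The first row follows from Theorems 4.3 and 5.3. Let $\preceq$ belong to another row. If $M\preceq N$, then the initial actions of $M$ are among those of $N$, and one initial state is a leaf iff the other is. We write $F$ for a left adjoint and $G$ for a right adjoint.

*If either adjoint exists, every letter is a code word.* Suppose that $a$ is not. Then the reachable parts of $\alpha([a])$ and $\alpha([\varepsilon])$ are both $[\varepsilon]$. So $[a]$ and $[\varepsilon]$ are both below $G([\varepsilon])$, or both above $F([\varepsilon])$. This is impossible, because exactly one of them starts in a leaf.

*Necessity.* Let $b\in B$. A right adjoint gives $\alpha(G([b]))\preceq[b]$, and a left adjoint gives $[b]\preceq\alpha(F([b]))$. In both cases some contraction initially enables $b$, so $R$ is total.

In the three entries that claim a renaming, this contraction initially enables only $b$. The first letter of $R(b)$ equals $R(c)$ for some $c$. Every such $c$ is initially enabled as well, and so $c=b$. Hence $R(b)$ is a letter that encodes no other action, and $R$ is a renaming.

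*Sufficiency.* For a renaming, the inverse renaming is both a left and a right adjoint. Now let $R$ be total and let every letter be a code word. Then $M$ and $\alpha(M)$ have the same leaves, and the leaves of $\lambda(N)$ are the states $(\varepsilon,q)$ with $q$ a leaf. Both translations in the proof of Theorem 4.2 therefore preserve completed simulations. Moreover, the completed traces of $\lambda(N)$ are the images under $R$ of those of $N$, and the completed traces of $\alpha(M)$ are the preimages of those of $M$. So $\lambda$ is a left adjoint for both preorders of the second row. ∎

### Proof of Proposition 7.4

We begin with two observations. First, code words have length at most $\ell$, so
$$\text{among any $\ell$ consecutive prefixes of $v\in S$ there is an $x\in S$ with $v\in xS$.}\tag{3}$$
Second, let $(p,y)$ be a lasso. A word $x$ with $p\le x<py^\omega$ can be written uniquely as $py^hy'$, where $y=y'w$ and $w\ne\varepsilon$. We call $w$ its *tail*. We have $x\equiv py'$. For an exit $z$ and $j>h$, the remainder of $py^jz$ after $x$ is $wy^{j-h-1}z\equiv wz$. Hence, for a cut $x$,
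$$x\text{ covers }z\iff wz\in S\iff py^jz\in xS\text{ for some }j>h.\tag{4}$$

**(1)** By (4), $e(p,y)$ is the value of a finite linear program with coefficients $0$ and $1$. This program depends only on which classes of $\equiv$ contain exits and which contain tails of cuts. So only finitely many programs occur. By (3) and (4), the cuts of length less than $|p|+\ell$ cover all exits. Each program therefore has a rational value that is at most $\ell$.

For $e(R)\ge1$ we need a lasso with an exit. Take a power $y$ of a code word with $yy\equiv y$. Then $(y,y)$ is a lasso, and one of $yR(s)$ and $yR(t)$ is an exit, with $s,t$ from Lemma 3.3.

**(2)** If $R(u)=R(v)$ and $u\ne v$, then $u$ and $v$ are incomparable. So $R(u)^m$ has at least $2^m$ parses, and $R(u)^\omega$ has infinitely many decodings.

Now let $R$ be uniquely decodable. A parse $(u,w)$ of a given word is determined by $|w|$, so $k(R)\le\ell$.

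To show $e(R)\le d(R)$, let $z$ be an exit of a lasso $(p,y)$. By König's lemma, there is a $\xi\in B^\omega$ each of whose prefixes begins the decoding of $py^jz$ for infinitely many $j$. Then $\xi$ is a decoding of $py^\omega$. Let $u$ be its shortest prefix with $|R(u)|\ge|p|$. The cut $R(u)$ depends only on $\xi$, and it covers $z$ by (4). So one cut per decoding of $py^\omega$ suffices to cover all exits.

For the remaining inequalities, let an infinite word have different decodings $\xi_1,\dots,\xi_r$. For each of its prefixes $x$, the decoding $\xi_i$ induces a parse $(u_i,w_i)$, where $u_i$ is the longest prefix of $\xi_i$ with $R(u_i)\le x$. For long $x$, the $u_i$ are pairwise incomparable. This gives $r\le k(R)$.

Choose two long prefixes $x<xy_0$ with the same tuple $(w_1,\dots,w_r)$, and let $u_i$ refer to $x$. Then $w_iy_0\in Sw_i$. Let $y$ be a positive power of $y_0$ with $yy\equiv y$, and put $p=xy$, so that $(p,y)$ is a lasso. By Lemma 3.3(1), we can choose $z_i'$ with $w_iz_i'\in S$ that is not a prefix of $y^\omega$. Then $z_i=yz_i'$ is an exit, and the decoding of $py^jz_i$ begins with $u_i$.

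If a cut $R(u)$ covers $z_i$, this decoding also begins with $u$ for large $j$. Since $|R(u)|\ge|p|$, we get $u_i\le u$. Thus no cut covers $z_i$ for two indices $i$, and $e(p,y)\ge r$.

**(3)** The parses of $xa$ arise from the parses $(u,w)$ of $x$ as
$$(u,wa)\ \text{ if }wa\in P,\qquad\qquad(ub,\varepsilon)\ \text{ if }wa=R(b).\tag{5}$$
If $R$ is prefix-free, each parse has at most one successor, so $k(R)=1$. If $R(b)\le R(c)$ with $b\ne c$, then $R(b)$ has the parse $(b,\varepsilon)$ and also one of $(c,\varepsilon)$ and $(\varepsilon,R(b))$.

**(4)** The letters $1$ and $2$ divide a word into possibly empty blocks of zeros. The word lies in $S$ iff each block that is not adjacent to a $1$ satisfies the following: its length modulo $g$ is less than $f$ if it precedes a $2$, and is $0$ if it ends the word.

Consider a lasso $(p,y)$ that has an exit. In three cases, this description of $S$ shows that one cut covers all exits.

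- If $y$ contains a $2$, take a prefix of $py^\omega$ longer than $p$ that ends in $2$.
- If $y$ contains a $1$ but no $2$, take such a prefix that ends in $1$.
- If $y\in0^+$ and $p=p'0^i$, where $p'$ is empty or ends in $2$, take $p'0^{gi}$.

In the remaining case, $y\in0^+$ and $p\in A^*10^*$, and all words $p0^i$ are cuts. An exit in $0^*1A^*$ is covered by all of them. An exit in $0^*2A^*$ is covered by exactly $f$ out of any $g$ consecutive cuts. Giving weight $1/f$ to $g$ consecutive cuts shows $e(p,y)\le g/f$.

The lasso $(1,0^g)$ attains this bound, because each cut covers exactly $f$ of the $g$ exits $0^j2$ with $0\le j<g$. ∎

### Proof of Theorem 7.5

In Steps 1–6, $R$ is non-periodic, and $s,t$ are the words of Lemma 3.3. We write $k=k(R)$ and $e=e(R)$.

If $R$ is not uniquely decodable, Steps 1 and 3 give the left column. If it is, Steps 1 and 2 give the upper left entry, and Steps 4 and 5 give the lower left entry because $e=d(R)$. In either case, Steps 4 and 5 give the lower right entry, and Step 6 gives the upper right entry. Step 7 treats periodic codes.

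**Step 1: the upper bounds $2^{O(n)}$ and $O(n^k)$.**
The LTS $\gamma(N)$ has at most $2^{n|P|}$ states. Since $\lambda(N)$ has $O(n)$ states, $\varrho(N)$ has $2^{O(n)}$ states.

Suppose that $U$ is reached by $x$ in $\gamma(N)$. Comparing Definition 5.1 with (5) shows, by induction on $x$, that there is a surjection of the form $(u,w)\mapsto(q,w)$ from the parses of $x$ onto $U$. So $|U|\le k$, and for finite $k$ there are $O(n^k)$ reachable states.

**Step 2: the lower bound $\Omega(n^k)$ for finite $k$.**
Let $x$ have $k$ parses $(u_i,w_i)$. The $u_i$ are pairwise different, and by prepending a code word to $x$ we may assume that they are non-empty. Choose $b_i$ with $w_i<R(b_i)$, so that $x<R(u_ib_i)$. By Lemma 3.3, choose $v_i\in b_iB^*$ such that the words $R(u_iv_i)$ are pairwise incomparable. Fix $m\ge2$ and put $v_{i,j}=v_is^jt$ for $1\le j\le m$. The words $R(u_iv_{i,j})$ all extend $x$ and are pairwise incomparable.

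Let $V=\mathrm{Pref}\{u_1,\dots,u_k\}$, and note that $u_ib_i\notin V$. The LTS $N$ has the following $O(m)$ states and transitions.

- There is a state $\chi$ with a loop for every action.
- There is a state $\langle v\rangle$ for each non-empty suffix $v$ of a word $v_{i,j}$. For a letter $b$, the state $\langle bv\rangle$ moves to $\chi$ on every action other than $b$, and to $\langle v\rangle$ on $b$ if $v\ne\varepsilon$. Thus $\langle v\rangle$ has the traces $B^*\setminus vB^*$.
- There are states $(u,j)$ for $u\in V$ and $1\le j\le m$, and $(\varepsilon,1)$ is initial. If $ub\in V$, then $(u,j)\xrightarrow{b}(ub,j')$ for all $j'$. If $v_{i,j}=b_iv$, then $(u_i,j)\xrightarrow{b_i}\langle v\rangle$. All remaining actions lead from $(u,j)$ to $\chi$.

The states reached by $u_i$ are the $(u_i,j)$, and $(u_i,j)$ lacks the trace $v_{i,j}$.

For $J\in\{1,\dots,m\}^k$, let $M_J$ be deterministic with traces $\mathrm{Pref}\{R(u_iv_{i,j})\mid j\ne J_i\}$. Obtain $N_J$ from $N$ by keeping only one state $(u,j)$ for each $u\in V$, namely $(u_i,J_i)$ if $u=u_i$, and $(u,1)$ otherwise. Then $N_J$ is deterministic, and its traces are all words that have no prefix $u_iv_{i,J_i}$. Hence $\alpha(M_J)\sqsubseteq N_J\sqsubseteq N$.

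Let $G\approx\gamma(N)$. By Theorem 5.3, $M_J\sqsubseteq G$. So some state $g_J$ of $G$ is reached by $x$ and has all traces that $M_J$ has after $x$.

Suppose that $g_J=g_{J'}$ with $J_i\ne J'_i$. Then from $g_J$, the word $x$ can be completed to $R(u_iv_{i,j})$ for every $j$. Consider the state that an $x$-labeled run to $g_J$ visits after $R(u_i)$. In $\alpha(G)$, it is reached by $u_i$ and has all traces $v_{i,1},\dots,v_{i,m}$. This contradicts $\alpha(G)\sqsubseteq N$. Hence $G$ has at least $m^k$ states.

**Step 3: the lower bound $2^{\Omega(n)}$ without unique decodability.**
Let $R(u)=R(v)$ with $u\ne v$, so that $u$ and $v$ are incomparable. Put $u_0=uss$, $u_1=ust$, $u_2=uts$ and $v_0=vss$. These four words are pairwise incomparable. The words $y_i=R(u_i)$ are different and equally long, and $R(v_0)=y_0$. Define
$$F=\{u_0,u_1\}^*\,v_0\,\{u_0,u_1\}^{m-1}u_2,\qquad\text{so that}\qquad R(F)=\{y_0,y_1\}^*\,y_0\,\{y_0,y_1\}^{m-1}y_2.$$
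A deterministic automaton with $O(m)$ states recognizes $F$ block by block. So there are deterministic LTSs $N^+$ and $N^-$ with $O(m)$ states and trace sets $\mathrm{Pref}(F)$ and $B^*\setminus FB^*$. By (1) and (2),
$$\mathit{trace}(\varrho(N^+))=\mathrm{Pref}(R(F)),\qquad\mathit{trace}(\gamma(N^-))=A^*\setminus R(F)A^*.$$
Both languages contain all $2^m$ words of $\{y_0,y_1\}^m$. If two of these words differ in block $i$, append $y_1^{i-1}y_2$ to both. One result lies in $R(F)$, and the other is incomparable with every word of $R(F)$. So both languages have at least $2^m$ non-empty residuals, and Lemma 2.2 applies.

**Step 4: the upper bound $O(n^e)$.**
Let $N$ be deterministic with at most $n$ states, and assume that $R$ is uniquely decodable or $N$ is realizable. Put $T=\mathit{trace}(N)$ and $K=R(T)$. In both cases $T=R^{-1}(K)$. For $x=R(u)$ this gives $x^{-1}K\cap S=R(u^{-1}T)$. Hence
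$$\text{there are at most $n+1$ sets }x^{-1}K\cap S\text{ with }x\in S.\tag{6}$$
By (1) and (2), the trace sets of $\varrho(N)$ and $\gamma(N)$ are $\mathrm{Pref}(K)$ and $A^*\setminus(S\setminus K)A^*$. Their residuals by a trace $x$ are determined by $x^{-1}K$ and $x^{-1}S$. Since $S$ is regular, it suffices to show that $K$ has $O(n^e)$ residuals.

We may ignore the finitely many $x$ with $|x|<\mu^2$. Any other $x$ has $\mu^2+1$ factorizations $x'x''$ with $|x''|\le\mu^2$, and two of them give the same pair of classes. So
$$x=pyr\quad\text{with}\quad y\ne\varepsilon,\quad|yr|\le\mu^2,\quad py\equiv p,\quad yr\equiv r.$$
There are finitely many choices for $y$, $r$ and the class of $p$. Fix one, and let $p$ range over its class. Put
$$Z=\{z\mid yz\equiv z,\ pz\in S\},\qquad F_p=(py)^{-1}K\cap Z.$$
The set $Z$, the exits and the tails of cuts do not depend on $p$. If $pyrz\in K$, then $rz\in Z$. Therefore $x^{-1}K=r^{-1}F_p$, and it suffices to count the sets $F_p$. We may assume $Z\ne\emptyset$.

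The exits are the elements of $Z$ outside $Z^\circ=\{z\in Z\mid z<y^\omega\}$. For each $z\in Z$, one of $zR(s)$ and $zR(t)$ is an exit. By (4), an optimal weighting gives positive rational weights to certain tails $w$ of cuts, each of which covers some exit. The total weight is $e(p,y)$, and $1\le e(p,y)\le e$.

For such a tail, write $y=y'w$ and put
$$Z_w=\{z\in Z\mid wz\in S\},\qquad E=(py')^{-1}K\cap S.$$
Since $py'\in S$, the set $E$ takes at most $n+1$ values by (6). It determines $F_p\cap Z_w=\{z\in Z\mid wz\in E\}$. Each exit lies in sets $Z_w$ of total weight at least $1$. It remains to deal with $Z^\circ$.

*Case 1: $R$ is uniquely decodable.* For $z\in Z^\circ$, choose $v\in S$ such that $zv$ is an exit. If $zv\in Z_w$, then $(py')(wzv)=(pyz)v$, and all four factors lie in $S$. Uniqueness of the decoding gives $wz\in S$, that is, $z\in Z_w$. So $z$ also lies in sets of total weight at least $1$. By Lemma 2.3, there are at most $(n+1)^{e(p,y)}$ sets $F_p$.

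*Case 2: $N$ is realizable.* Then $K=L\cap S$ for a prefix-closed $L$. Let $h\in\mathbb N\cup\{\infty\}$ be the number of prefixes $v$ of $wy^\omega$ with $py'v\in L$. Since $L$ is prefix-closed, $h$ determines $F_p\cap Z^\circ$.

For some exit $z$ we have $wy^jz\in S$ for all $j$. By (3), any $\ell$ consecutive prefixes of $wy^\omega$ therefore include one in $S$. If all prefixes in $S$ belong to $E$, then $h=\infty$. Otherwise, let $v$ be the shortest one that does not; then $|v|-\ell<h\le|v|$. So $E$ leaves at most $\ell$ values for $h$, and $F_p\cap(Z_w\cup Z^\circ)$ takes at most $\ell(n+1)$ values.

The total weight is at least $1$, so Lemma 2.3 applies to the sets $Z_w\cup Z^\circ$. It gives at most $(\ell(n+1))^{e(p,y)}$ sets $F_p$.

**Step 5: the lower bound $\Omega(n^e)$ for realizable deterministic models.**
Take a lasso with $e(p,y)=e$. By linear programming duality, there are exits $z_0,\dots,z_{r-1}$ and weights $\theta_i>0$ with sum $e$, such that the $z_i$ covered by any one cut have total weight at most $1$.

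Fix distinct primes $\pi_0,\dots,\pi_{r-1}$ and an integer $c>\max_i|z_i|$. Given $m\ge1$, let $m_i$ be the largest power of $\pi_i$ that is at most $m^{\theta_i}$. Then $\prod_im_i=\Omega(m^e)$. Define the *test words*
$$x_{i,j}=p\,y^{c(rj+i)}z_i\in S\qquad(0\le i<r,\ j\ge0).$$
Each test word departs from $py^\omega$ inside its final factor $z_i$. By the choice of $c$, different test words depart at different positions, so they are pairwise incomparable.

Let $L$ consist of all proper prefixes of test words, together with the $x_{i,j}$ for which $m_i$ divides $j$. Then $L$ is prefix-closed, and $x_{i,j}\in L$ iff $m_i$ divides $j$. Let $N$ be the minimal deterministic LTS with traces $R^{-1}(L)$. It is realizable, and its states correspond to the sets $x^{-1}L\cap S$ with $x\in L\cap S$. We show that there are $O(m)$ such sets.

- There are $O(1)$ words $x<p$.
- If $x$ is not a prefix of $py^\omega$, then all words in $x^{-1}L$ are shorter than $c$. This gives $O(1)$ sets.
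- Otherwise $x=py^hy'$ is a cut, say with tail $w$. Test words with $c(rj+i)\le h$ contribute only words shorter than $c$, which leaves $O(1)$ possibilities for their contribution. Each other test word contributes to $x^{-1}L$ the proper prefixes of $wy^{c(rj+i)-h-1}z_i$, and this word itself if $m_i$ divides $j$. By (4), the word itself lies in $S$ only if $x$ covers $z_i$. The joint contribution of these test words to $x^{-1}L\cap S$ therefore depends only on $w$ and on $h$ modulo
$$cr\prod_{i\,:\,x\text{ covers }z_i}m_i\ \le\ crm.$$

So $N$ has $O(m)$ states. Let $G$ be $\varrho(N)$ or $\gamma(N)$. It is deterministic, and $\mathit{trace}(G)\cap S=L\cap S$ by Corollary 5.5. The residual of $\mathit{trace}(G)$ by $py^{crj}$ thus contains $y^{c(rj'+i)}z_i$ iff $m_i$ divides $j+j'$. This residual is non-empty and determines $j$ modulo every $m_i$. The $m_i$ are pairwise coprime, so $\|G\|\ge\prod_im_i=\Omega(m^e)$.

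**Step 6: realizable nondeterministic models.**
Each code word of $R$ is a product of code words of $R_0$. So the simulations from $\alpha_R(M')$ to $\alpha_R(M)$ are exactly those from $\alpha_{R_0}(M')$ to $\alpha_{R_0}(M)$. By Theorem 5.3,
$$\gamma_R(\alpha_R(M))\approx\gamma_{R_0}(\alpha_{R_0}(M)).\tag{7}$$
If $N\approx\alpha_R(M)$, then deleting the actions outside the base gives an LTS $N_0\approx\alpha_{R_0}(M)$. Hence $\gamma_R(N)\approx\gamma_{R_0}(N_0)$, and the upper bound follows from Step 1 for $R_0$.

For the lower bound, (7) allows us to assume $R=R_0$. Given any $N$ with $n$ states, we construct an $M$ with $O(n)$ states such that
$$\|\gamma(N)\|\le\|\gamma(\alpha(M))\|.$$
This transfers the lower bounds of Steps 2 and 3 to realizable models.

Among all pairs of incomparable words in $S$, choose $\varphi,\psi$ whose longest common prefix is as short as possible. Say that a concrete state *forks* if it has both traces $\varphi$ and $\psi$. Since $\varphi,\psi\in S$, a simulation between contractions relates forking states only to forking states.

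A state whose traces all lie in $\mathrm{Pref}(vS)$, for some $v\ne\varepsilon$, does not fork. Otherwise $\varphi\le v\varphi'$ and $\psi\le v\psi'$ for some $\varphi',\psi'\in S$, and these would be incomparable with a shorter common prefix.

Obtain $M$ from $\lambda(N)$ by attaching to each state $(\varepsilon,q)$ one new path for each word of $S$ of length at most $\ell+|\varphi|+|\psi|$. The new states have only one maximal run each. The traces of $(v,q)$ lie in $\mathrm{Pref}(vS)$. So only the states $(\varepsilon,q)$ of $M$ can fork.

Let $G=\gamma(N)$, and obtain $\hat G$ by attaching new paths labeled $\varphi$ and $\psi$ to every state of $G$. We claim that $\alpha(\hat G)\sqsubseteq\alpha(M)$. Take a simulation $\sigma$ from $\alpha(G)$ to $N$, and relate $g$ to $(\varepsilon,q)$ if $g\mathrel\sigma q$. Transitions of $\alpha(G)$ are matched within $\lambda(N)$. Any other $b$-transition from $g$ ends on a new path, say with remaining label $w$. Let $w'$ be the longest prefix of $w$ in $S$, and answer along the path of $M$ labeled $R(b)w'$. The simulation extends from there, because $\alpha([w])$ and $\alpha([w'])$ have isomorphic reachable parts. This proves the claim.

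Now let $H\approx\gamma(\alpha(M))$, and let $H'$ be the restriction of $H$ to its forking states. By the claim, $\hat G\sqsubseteq H$. All states of $G$ fork in $\hat G$, so $H'$ contains the initial state and $G\sqsubseteq H'$.

Conversely, a simulation from $\alpha(H)$ to $\alpha(M)$ relates the states of $H'$ only to states $(\varepsilon,q)$. A run $(\varepsilon,q)\xrightarrow{R(b)}(\varepsilon,q')$ of $M$ stays within $\lambda(N)$, so $q\xrightarrow{u}q'$ for some $u$ with $R(u)=R(b)$. Since $R$ is its own base, $u=b$. Hence $\alpha(H')\sqsubseteq N$, that is, $H'\sqsubseteq G$. Thus $H'\approx\gamma(N)$, and $H$ has at least $\|\gamma(N)\|$ states.

**Step 7: periodic codes.**
Let all code words be powers of $z$, and let $N$ have at most $n$ states. By (1), the traces of $\varrho(N)$ are the prefixes of $z^\omega$, or of some $z^h$ with $h\le n\ell$. So $\|\varrho(N)\|=O(n)$.

For $\gamma$, put $Q_0=Q^N$, and let $Q_{i+1}$ consist of the states that have a $b$-successor in $Q_i$ for every $b$. These sets decrease, so $Q_n=Q_{n+1}$. By induction on $i$, a state that simulates $\alpha([z^j])$ with $j\ge i\ell$ lies in $Q_i$. If $\alpha([z^{n\ell}])\sqsubseteq N$, then $q_0^N\in Q_n$, so $N$ simulates every LTS. The same then holds for $\gamma(N)$, and $\|\gamma(N)\|=1$.

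Otherwise, let $h$ be least with $\alpha([z^h])\not\sqsubseteq N$, so that $1\le h\le n\ell$. If $M$ has the trace $z^h$, then $\alpha([z^h])\sqsubseteq\alpha(M)$, and so $\alpha(M)\not\sqsubseteq N$. If it does not, relating the states reached by the same power of $z$ shows $\alpha(M)\sqsubseteq\alpha([z^{h-1}])\sqsubseteq N$. Hence $\gamma(N)$ is equivalent to the deterministic LTS with traces $A^*\setminus z^hA^*$, which needs $O(n)$ states.

For the lower bound, let $n>\ell$ and let $N$ be the reachable part of $\alpha([z^{n-1}])$. It is deterministic and realizable, and has at most $n$ states. Let $G$ be $\varrho(N)$ or $\gamma(N)$. By Corollary 5.5, the traces of $G$ in $S$ are the prefixes of $z^{n-1}$ in $S$. So there is a largest $i$ with $z^i\in\mathit{trace}(G)$, and $i\ge n-\ell$. The residuals by $z^0,\dots,z^i$ are non-empty and pairwise different, so $\|G\|>n-\ell$. ∎

### Details for Remark 7.8

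Step 4 uses only lassos with $|y|\le\mu^2$. By the lower bound of Step 5, one of these attains $e(R)$. Since $p$ matters only up to $\equiv$, there are finitely many lassos to inspect. For each of them, the exits form an effectively regular language. We can thus compute the classes that contain an exit and solve the linear program given by (4). ∎
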